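\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\allowdisplaybreaks

\begin{document}

\title[On the highest breather of the super compact equation]{On the highest breather of the super compact equation for deep water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The super compact equation is a form of the Zakharov equation for unidirectional gravity waves on deep water. We prove that it has breathers of every height up to and including the limiting one, at which the crest becomes a stagnation point. The highest breathers have a cusp of order exactly $3/4$, which corresponds to a wedge in the leading order surface elevation.
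\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}
Let $U(t,x)$, $x\in\R$, be a complex function whose spatial frequencies are all positive. The \emph{super compact equation} of Dyachenko, Kachulin and Zakharov \cite{DKZ} is
\begin{equation}
\label{eqSC}\tag{$\star$}
\partial_t U+i\sqrt{g\Lambda}\,U+\partial_x\cC[U]=0,
\qquad
\cC[U]=\mathbb{P}_+\left[|U|^2\Lambda U-U\Lambda|U|^2\right].
\end{equation}
Here $g>0$ is gravity, $\Lambda=|\partial_x|$, and $\mathbb{P}_+$ removes the negative frequencies. To leading order, the elevation of the water surface is
$$
\zeta=\sqrt2\,g^{-\frac14}\operatorname{Re}\Lambda^{-\frac14}U .
$$
A \emph{breather} is a solution of the form
$$
U(t,x)=e^{-i\Omega t}u(x-Vt),
$$
where $u$ vanishes at infinity. It represents a solitary group of waves moving at speed $V$.

\subsection{Known results}
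The Zakharov equation \cite{Zakharov} is the quartic normal form of the water wave Hamiltonian. For deep water and one horizontal dimension, its coefficient vanishes on the nontrivial four-wave resonances \cite{DZ94}. This allows a further canonical transformation, which is not unique. One choice gives the compact equation of \cite{DZ11}, and another gives \eqref{eqSC}. Neither requires the spectrum to be narrow.

Breathers were computed by Petviashvili iteration for the compact equation in \cite{DKZ13,FD}, and for \eqref{eqSC} in \cite{DKZ}. They have since been used to simulate the interaction of wave groups and to compare models, see \cite{KDD,Simson}. As far as we know, their existence has not been proved, even at small amplitude. There is also the question of how large they can be, and of what the largest ones look like. Working with the compact equation and a truncated dispersion relation, Fedele and Dutykh \cite{FD} found numerically that smooth breathers give way to wedge-shaped ones at a critical frequency. They left the analytical treatment of these singular waves open.

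The corresponding question for steady waves goes back to Stokes, see \cite{AFT}. For the Whitham equation, a highest periodic wave with a cusp of order $\frac12$ was obtained by Ehrnstr\"om and Wahl\'en \cite{EW}, and highest solitary waves were obtained in \cite{TWW,ENW}. The proofs for that equation use maximum principles for real, monotone profiles. Breathers are complex and oscillate, and the nonlinearity of \eqref{eqSC} is both nonlocal and of higher order than the dispersion.

We answer both questions for \eqref{eqSC}, in the class of profiles with a nonnegative Fourier transform. The main tool is a symmetrized form of the nonlinearity, which has a sign once the transport at the crest has been subtracted.

Three ingredients come from earlier work. Solitary waves were constructed by fixed point arguments in positive cones by Benjamin, Bona and Bose \cite{BBB}. Waves are labelled by their relative height in \cite{ENW}. Finally, $\cC$ is also the nonlinearity in a model for vorticity interfaces \cite{BH}, and Constantin, Dritschel and Germain \cite{CDG} wrote it, on the torus, as an integral of cubic differences. The analogue of their formula on the line is what lets us prove spatial decay.

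\subsection{Plan of the article and results obtained}
Section \ref{sectionstructure} introduces \emph{positive breathers}, those with a nonnegative Fourier transform, and their \emph{height}
$$
\rho=\frac{1}{\pi V}\int_\R\frac{|u(0)-u(y)|^2}{y^2}\dd y .
$$
This number is the velocity at which short waves are transported at the crest $x=0$, divided by the velocity of the breather.

In Section \ref{sectioncrest} (Theorem \ref{thmcrest}), we show that every positive breather has $\rho\le1$, and is smooth if $\rho<1$. If $\rho=1$, the profile is $C^1$ away from the crest, and
$$
|u(0)|-|u(x)|\sim|x|^{\frac34},
\qquad
\zeta(0,0)-\zeta(0,x)\sim|x|
\qquad\text{for small }x.
$$
In Section \ref{sectiondecay} (Theorem \ref{thmdecay}), we show that positive breathers belong to $L^2$, and that their parameters lie in the narrow window
$$
1<\frac{4V\Omega}{g}<\frac98 .
$$
In Section \ref{sectionexistence} (Theorem \ref{thmexistence}), we prove that a positive breather of height $\rho$ exists for every $\rho\in(0,1]$. Two algebraic identities are checked in Appendix \ref{appendix}.

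We do not address uniqueness, stability, or the leading coefficient of the cusp. The results are about \eqref{eqSC} only: nothing is claimed for the Euler equations, or for the variant studied in \cite{FD}.

\subsection{Notations}
We write $\R_+=(0,\infty)$, $t_+=\max(t,0)$ and $\langle x\rangle=1+|x|$. The relation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$.

Integrable functions on $\R_+$ are regarded as measures. For a finite complex measure $\nu$ on $\R_+$, we denote by $\|\nu\|$ its total variation, and set
$$
u_\nu(x)=\int e^{ikx}\dd\nu(k).
$$
For a finite measure $\mu\ge0$ on $\R_+$, we set
$$
\Psi_\mu(k)=\mu\big((k,\infty)\big),
\qquad
D(\mu)=\iint\min(k,\ell)\dd\mu(k)\dd\mu(\ell)=\int_0^\infty\Psi_\mu(k)^2\dd k .
$$
We write simply $u$, $\Psi$ and $D$ when the measure is clear.

\section{Structure of the equation}
\label{sectionstructure}

\subsection{The nonlinearity in Fourier space and in physical space}
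For $k_1,k_2,k_3>0$, let
$$
k=k_2+k_3-k_1,
\qquad
T=T(k_1,k_2,k_3)=\min(k,k_1,k_2,k_3)_+ .
$$
Given measures $\nu_1,\nu_2,\nu_3$ on $\R_+$, we define the measure $\cT(\nu_1,\nu_2,\nu_3)$ on $\R_+$ by
$$
\int h\dd\cT(\nu_1,\nu_2,\nu_3)=\iiint T\,h(k)\dd\overline{\nu_1}(k_1)\dd\nu_2(k_2)\dd\nu_3(k_3),
$$
and we abbreviate $\cT(\nu)=\cT(\nu,\nu,\nu)$. Since $T\le\min(k_1,k_2)$,
\begin{equation}
\label{massT}
\|\cT(\nu)\|\le D(|\nu|)\,\|\nu\| .
\end{equation}
By Lemma \ref{lemmaphysical}, if $u=u_\nu$ and $\int k^{\frac12}\dd|\nu|<\infty$, then
\begin{equation}
\label{physical}
\cC[u](x)=u_{\cT(\nu)}(x)=\frac1{2\pi}\int_\R\frac{|u(x)-u(y)|^2(u(x)-u(y))}{(x-y)^2}\dd y .
\end{equation}
The first equality is an identity for smooth $u$, and is taken as the meaning of $\cC[u]$ otherwise. The same lemma gives
\begin{equation}
\label{localD}
\cD(x):=\frac1{2\pi}\int_\R\frac{|u(x)-u(y)|^2}{(x-y)^2}\dd y
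=\iint\min(k,\ell)\,e^{i(k-\ell)x}\dd\nu(k)\dd\overline\nu(\ell).
\end{equation}
On very high frequencies, the linearization of $\cC$ at $u$ formally acts as multiplication by $2\cD$. Thus $2\cD(x)$ is the velocity at which \eqref{eqSC} transports short waves.

\subsection{Positive breathers}
For $u=u_\phi$, the breather ansatz turns \eqref{eqSC} into
\begin{equation}
\label{eqbreather}
\Big(V-\sqrt{\frac gk}+\frac\Omega k\Big)\phi=\cT(\phi).
\end{equation}

\begin{definition}
A \emph{positive breather} is a solution of \eqref{eqbreather}, for some $(V,\Omega)\in\R^2$, such that $\phi\in L^1(\R_+)$, $\phi\ge0$ and $0<D(\phi)<\infty$. Its \emph{profile} is $u=u_\phi$, and its \emph{height} is $\rho=2D(\phi)/V$.
\end{definition}

The profile vanishes at infinity by the Riemann--Lebesgue lemma, and $|u|$ is largest at the crest $x=0$. The next lemma shows in particular that $\rho$ is well defined.

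\begin{lemma}
\label{lemmapositive}
For a positive breather, $\phi>0$ almost everywhere, $V>0$, $\Omega>0$, and $4V\Omega>g$.
\end{lemma}

\begin{proof}
Let $f=\min(\phi,1)$, $f_j=f\mathbf 1_{(j,\infty)}$ and $\check f_j(k)=f_j(-k)$. The function
$$
\cT(f)(k)=\int_0^k(f_j*f_j*\check f_j)(k)\dd j
$$
is continuous, and is positive at the density points of $\{\phi>0\}$. Hence $O=\{\cT(f)>0\}$ is open and nonempty. Since $\cT(\phi)\ge\cT(f)$, the equation gives $\phi>0$ almost everywhere on $O$. Therefore $O\supset(O+O-O)\cap\R_+$, which forces $O=\R_+$.

It follows that the symbol in \eqref{eqbreather} is positive almost everywhere. It has no zero, since $\phi$ would not be integrable near one. So $Vs^2-\sqrt g\,s+\Omega>0$ for all $s>0$, which gives the conditions on $V$ and $\Omega$.
\end{proof}

We now substitute $u(x)=A\widetilde u(\lambda x)$, with $\lambda=4\Omega^2/g$ and $A^2\lambda=g/(4\Omega)$. This preserves the height and replaces $(g,\Omega,V)$ by $(4,1,4V\Omega/g)$. In all the proofs below, we may therefore take the equation to be
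\begin{equation}
\label{eqnormalized}
m\phi=\cT(\phi),
\qquad
m(k)=m_\delta(k)=V-2k^{-\frac12}+k^{-1}=\delta+\big(1-k^{-\frac12}\big)^2,
\end{equation}
where $V=1+\delta$ and $\delta>0$.

\subsection{Subtracting the transport at the crest}
Let $\phi\in L^1(\R_+)$ be nonnegative with $D<\infty$, and let $h$ be a bounded Borel function. Lemma \ref{lemmasym} states that
\begin{equation}
\label{keyidentity}
\int h\,\big(\cT(\phi)-2D\phi\big)\dd k=2\iiint_{a<b<c}K_h\,\phi(a)\phi(b)\phi(c)\dd a\dd b\dd c,
\end{equation}
where, with the notation $\Delta_dh(c)=h(c+d)+h(c-d)-2h(c)$,
\begin{equation}
\label{Kh}
K_h=a\,\Delta_{b-a}h(c)+(a+b-c)_+\,h(a+b-c)-2a\,h(b)-2b\,h(a).
\end{equation}
If $h$ is nonnegative and nondecreasing, the second term is at most $a\,h(a)$.

Two families of test functions will each be used twice. The first is $q_R(k)=\min(k^2,R^2)$. Distinguishing $|k|\le R$ from $|k|>R$, we see that
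\begin{equation}
\label{testq}
\Delta_dq_R(k)\le2d^2\,\mathbf 1_{|k|\le R}\qquad\text{for all }k,d\in\R.
\end{equation}
The second is attached to an interval $J=[k_0,k_0+\ell]$. Let $s_J(k)=\sin(\pi(k-k_0)/\ell)$ on $J$, and $s_J=0$ elsewhere. Then
\begin{equation}
\label{tests}
\Delta_ds_J(k)\ge-\frac{\pi^2d^2}{\ell^2}\,s_J(k)\qquad\text{for all }k,d\in\R.
\end{equation}
This is clear if $k\notin J$ or $|d|>\ell$. Otherwise $k\pm d\in[k_0-\ell,k_0+2\ell]$, where $s_J$ lies above the sine, so that $\Delta_ds_J(k)\ge2(\cos(\pi d/\ell)-1)s_J(k)$.

\section{Regularity at the crest}
\label{sectioncrest}

\subsection{Decay of the spectrum}
The following bound is stated with an error term, so that it also covers the approximate solutions of Section \ref{sectionexistence}.

\begin{lemma}
\label{lemmatail}
Let $\phi\in L^1(\R_+)$ be nonnegative with $2D\le V$, and let $\epsilon\ge0$. Assume that
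$$
\int q_R\,m\phi\dd k\le\int q_R\,\cT(\phi)\dd k+\epsilon\qquad\text{for all }R>0.
$$
Then $R^2\Psi(R)^2\le(3\epsilon)^{\frac23}+12R^{\frac12}$ for all $R>0$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon>0$. Take $h=q_R$. For $a<b<c$, \eqref{testq} gives $\Delta_{b-a}h(c)\le2h(b)$, and hence
$$
K_h\le a\,h(a)-2b\,h(a)\le-a\,h(a).
$$
Keeping only the triples with $a>R$, we see that the right-hand side of \eqref{keyidentity} is at most $-\frac13R^3\Psi(R)^3$. Since $m-2D\ge-2k^{-\frac12}$, the hypothesis yields
$$
\frac13R^3\Psi(R)^3\le2\int\min(k,R)^{\frac32}\phi\dd k+\epsilon=3\int_0^Rk^{\frac12}\Psi(k)\dd k+\epsilon .
$$
Denote by $Y(R)$ three times the right-hand side. Then $R\Psi\le Y^{\frac13}$ and $Y'=9R^{\frac12}\Psi$, so that $(Y^{\frac23})'\le6R^{-\frac12}$. Integrating from $Y(0)=3\epsilon$ proves the lemma.
\end{proof}

\subsection{Smooth breathers and cusped breathers}

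\begin{theorem}
\label{thmcrest}
Let $\phi$ be a positive breather with profile $u$ and height $\rho$.
\begin{itemize}
\item[(i)] We have $\rho\le1$ and $\Psi(k)\lesssim\langle k\rangle^{-\frac34}$. In particular, $u\in C^{\frac34}(\R)$.
\item[(ii)] If $\rho<1$, then $u$ is smooth and all its derivatives are bounded.
\item[(iii)] If $\rho=1$, then $\Psi(k)\sim\langle k\rangle^{-\frac34}$. The profile is $C^1$ on $\R\setminus\{0\}$ and, for small $x$,
$$
|u(0)|-|u(x)|\sim|x|^{\frac34},
\qquad
\operatorname{Re}\big[\Lambda^{-\frac14}u(0)-\Lambda^{-\frac14}u(x)\big]\sim|x| .
$$
\end{itemize}
\end{theorem}

\begin{proof}
\underline{Step 1: the bound on the height.}
Take $h=s_{[2R,3R]}$. By \eqref{Kh} and \eqref{tests},
$$
-K_h\le\pi^2R^{-2}ab^2\,h(c)+2a\,h(b)+2b\,h(a).
$$
In each of the three terms, we fix the argument of $h$ in $[2R,3R]$ and integrate in the two other variables. Let $I=\int_0^{3R}\Psi\dd k=\int\min(k,3R)\phi\dd k$. Up to constant factors, the three integrals are bounded by
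\begin{gather*}
R^{-2}\iint_{a<b<3R}ab^2\phi(a)\phi(b)\dd a\dd b\le\frac{3I^2}R,
\qquad
\Psi(b)\int_0^ba\phi(a)\dd a\le\frac{I^2}R,\\
2\int_a^\infty b\,\phi(b)\Psi(b)\dd b=a\Psi(a)^2+\int_a^\infty\Psi^2\dd k\le\frac{I^2}R+\int_R^\infty\Psi^2\dd k .
\end{gather*}
Thus \eqref{keyidentity} and \eqref{eqnormalized} give
$$
\int h\,(2D-m)\phi\dd k\le C\omega(R)\int h\phi\dd k,
\qquad
\omega(R)=\frac1R\Big(\int_0^{3R}\Psi\dd k\Big)^2+\int_R^\infty\Psi^2\dd k .
$$
By Lemma \ref{lemmapositive}, $\int h\phi\dd k>0$. For large $R$, we also have $m\le V-R^{-\frac12}$ on $[2R,3R]$. Therefore
\begin{equation}
\label{lower}
2D-V+R^{-\frac12}\le C\omega(R)\qquad\text{for large }R.
\end{equation}
Since $\Psi\in L^2$, $\omega(R)$ tends to zero as $R\to\infty$. This proves that $2D\le V$.

Lemma \ref{lemmatail} now applies with $\epsilon=0$ and gives the bound on $\Psi$. It follows that
\begin{equation}
\label{holder}
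|u(x)-u(y)|\le\int\min(k|x-y|,2)\,\phi\dd k\lesssim|x-y|^{\frac34},
\end{equation}
and that $\int k^\beta\phi\dd k<\infty$ for $0\le\beta<\frac34$.

\medskip
\noindent\underline{Step 2: smoothness for $\rho<1$.}
Let $\beta\ge\frac34$ and $h=\min(k^\beta,M)$. Since $h$ is nondecreasing,
$$
K_h\le a\big(h(c+b)-h(c)\big)\lesssim ab\,c^{\beta-1}\le a^{\frac58}b^{\frac58}c^{\beta-\frac14},
$$
uniformly in $M$. We insert this in \eqref{keyidentity}, use $m\ge V-2k^{-\frac12}$, and let $M\to\infty$. The result is
$$
(V-2D)\int k^\beta\phi\dd k\lesssim\int\big(k^{\beta-\frac12}+k^{\beta-\frac14}\big)\phi\dd k .
$$
By induction, all the moments of $\phi$ are finite, which proves (ii).

\medskip
\noindent\underline{Step 3: the cusp for $\rho=1$.}
Let $0<\eta<1$. In the definition of $\omega(R)$, we bound $\Psi(k)$ by $\Psi(\eta R)$ on $[\eta R,3R/\eta]$, and by $Ck^{-\frac34}$ elsewhere. Since $2D=V$, \eqref{lower} becomes
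$$
R^{-\frac12}\le C\eta^{\frac12}R^{-\frac12}+C\eta^{-1}R\,\Psi(\eta R)^2,
$$
with $C$ independent of $\eta$. Fixing $\eta$ small, we obtain $\Psi(k)\gtrsim\langle k\rangle^{-\frac34}$.

By the two-sided bound on $\Psi$, there is $A>1$ such that $\int_R^{AR}\phi\dd k\sim R^{-\frac34}$ for $R\ge1$. For $\sigma\in\{0,\frac14\}$ and small $x$, we deduce that
$$
\int(1-\cos kx)\,k^{-\sigma}\phi\dd k\sim|x|^{\frac34+\sigma}.
$$
Indeed, the upper bound follows from a dyadic decomposition, and the lower bound comes from the range $A^{-1}\le k|x|\le1$.

Note that $\Lambda^{-\frac14}u$ is well defined, because $m\phi\in L^1$ by \eqref{massT}. The case $\sigma=\frac14$ is then the second estimate in (iii). The case $\sigma=0$ gives the first one, since $u(0)>0$ and $|u(x)|=\operatorname{Re}u(x)+O(|x|^{\frac32})$ by \eqref{holder}.

\medskip
\noindent\underline{Step 4: regularity away from the crest.}
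Let $\rho=1$, $R\ge1$ and $h(k)=h_0(k/R)$, where $h_0\in C_c^\infty(\frac12,2)$. By \eqref{localD},
$$
u_{h\cT(\phi)}(x)-2\cD(x)\,u_{h\phi}(x)=\iiint e^{ikx}L\,\phi(k_1)\phi(k_2)\phi(k_3)\dd k_1\dd k_2\dd k_3,
$$
where
$$
L=T\,h(k)-\min(k_1,k_3)h(k_2)-\min(k_1,k_2)h(k_3).
$$
We claim that the integral is $O(R^{-\frac54})$. Let $a<b<c$ be the increasing rearrangement of $k_1,k_2,k_3$.

Suppose first that $b\le R/8$. Then $L$ vanishes unless $c\in\{k_2,k_3\}$ and $c\ge3R/8$. In that case $L=a(h(k)-h(c))=O(ab/R)$. The contribution of this region is
$$
\lesssim R^{-1}\Big(\int_0^Rk\phi\dd k\Big)^2\Psi(R/8)\lesssim R^{-\frac54}.
$$
If $b>R/8$, we estimate the three terms of $L$ separately. The first is $O(\min(a,R))$, and contributes $\lesssim R^{\frac14}\Psi(R/8)^2\lesssim R^{-\frac54}$. Each of the other two contributes
$$
\lesssim\Psi(R/2)\int_{R/8}^\infty\Big(\int_0^p\ell\phi(\ell)\dd\ell\Big)\phi(p)\dd p\lesssim R^{-\frac34}\int_{R/8}^\infty p^{\frac14}\phi(p)\dd p\lesssim R^{-\frac54}.
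$$
This proves the claim.

The equation also gives $u_{h\cT(\phi)}=Vu_{h\phi}+O(R^{-\frac54})$. Therefore
$$
|V-2\cD(x)|\,|u_{h\phi}(x)|\lesssim R^{-\frac54}.
$$
The function
$$
V-2\cD(x)=2\iint\min(k,\ell)\big(1-\cos((k-\ell)x)\big)\phi(k)\phi(\ell)\dd k\dd\ell
$$
is continuous, and is positive for $x\ne0$. Replacing $h_0(k)$ by $kh_0(k)$, we find that $\partial_xu_{h\phi}=O(R^{-\frac14})$ locally uniformly on $\R\setminus\{0\}$. Summing over a dyadic partition of unity completes the proof.
\end{proof}

\section{Decay and admissible parameters}
\label{sectiondecay}

\subsection{Decay where the solution is small}
In Section \ref{sectionexistence} we will meet solutions which are only known to be small on a half-line, and whose spectrum is a measure. The next lemma covers them too. We write $I_j=[j,j+1]$.

\begin{lemma}
\label{lemmadecay}
Given $\delta,A>0$, there is $\theta>0$ with the following property. Let $\nu$ be a complex measure on $\R_+$ such that
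$$
\Psi_{|\nu|}(k)\le A\langle k\rangle^{-\frac34},
\qquad
m_\delta\,\nu=\beta\,\cT(\nu)\quad\text{for some }|\beta|\le1 .
$$
Let $B\subset\mathbb Z$, and assume that $|u_\nu|\le\theta$ on $I_j$ for every $j\notin B$. Then
$$
\|u_\nu\|_{L^2(I_j)}\lesssim\sum_{l\in B}\langle j-l\rangle^{-2}\qquad\text{for all }j\in\mathbb Z.
$$
\end{lemma}

\begin{proof}
In this proof, constants depend only on $\delta$ and $A$. Let $u=u_\nu$, $n_j=\|u\|_{L^2(I_j)}$ and $\kappa_j=\langle j\rangle^{-2}$. The sequence $n$ is bounded, and $\kappa*\kappa\lesssim\kappa$.

\medskip
\noindent\underline{Step 1: the linear part.}
We have $u=\beta\,G*\cC[u]$, where the distribution $G$ has the symbol
$$
\frac{\mathbf 1_{k>0}}{m(k)}=\frac{k\,\mathbf 1_{k>0}}{Vk-2\sqrt k+1}.
$$
This symbol is bounded and continuous. Its second derivative is a finite measure, namely a Dirac mass at $0$ plus $O(\min(k^{-\frac12},k^{-\frac52}))$. Hence $|G(x)|\lesssim x^{-2}$ away from the origin.

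With a smooth cutoff, we split $G$ into a function which is $O(\langle x\rangle^{-2})$, and a compactly supported distribution with a bounded symbol. The latter acts boundedly on $L^2$. It follows that
\begin{equation}
\label{linearpart}
n_j\lesssim\sum_l\kappa_{j-l}\,\|\cC[u]\|_{L^2(I_l)} .
\end{equation}

\medskip
\noindent\underline{Step 2: the nonlinear part.}
By \eqref{physical},
$$
|\cC[u](x)|\le\int W(x,y)\big(|u(x)|+|u(y)|\big)\dd y,
\qquad
W(x,y)=\frac{|u(x)-u(y)|^2}{(x-y)^2}.
$$
As in \eqref{holder}, $W\lesssim\min(|x-y|^{-\frac12},|x-y|^{-2})$. So $\int_{I_l}W\dd y\lesssim\kappa_{j-l}$ for $x\in I_j$.

If $j,l\notin B$, we also have $W\le4\theta^2|x-y|^{-2}$ on $I_j\times I_l$, and the bound improves to $\theta^{\frac23}\kappa_{j-l}$ for $\theta\le1$. Since $W$ is symmetric, Schur's test on each square $I_j\times I_l$ gives
\begin{equation}
\label{nonlinearpart}
\|\cC[u]\|_{L^2(I_j)}\lesssim\theta^{\frac23}(\kappa*n)_j+(\kappa*\mathbf 1_B)_j .
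\end{equation}
Together with \eqref{linearpart}, this yields $n\le C\theta^{\frac23}\kappa*n+C\kappa*\mathbf 1_B$. For small $\theta$, we iterate this inequality. The remainder tends to zero in $\ell^\infty$, and the resulting series is $\lesssim\kappa*\mathbf 1_B$.
\end{proof}

\subsection{The window of parameters}

\begin{theorem}
\label{thmdecay}
The profile of a positive breather satisfies $\|u\|_{L^2(I_j)}\lesssim\langle j\rangle^{-2}$, and $\Lambda^{-1}u\in L^2$. Its parameters satisfy
$$
1<\frac{4V\Omega}g<\frac98 .
$$
\end{theorem}

\begin{proof}
\underline{Step 1: decay.}
Since $u$ vanishes at infinity, Theorem \ref{thmcrest} allows us to apply Lemma \ref{lemmadecay} with a finite set $B$. This gives the first claim. Then $\cC[u]\in L^2$ by \eqref{nonlinearpart}, and $\Lambda^{-1}u\in L^2$ because $m\sim1+k^{-1}$.

A function which is bounded in $C^{\frac34}$ satisfies $\|u\|_{L^\infty(I_j)}\lesssim\|u\|_{L^2(I_j)}^{3/5}$. Therefore
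\begin{equation}
\label{pointwise}
|u(x)|\lesssim\langle x\rangle^{-\frac65},
\qquad
\int_{|x|>X}|u|^2\dd x\lesssim X^{-3}.
\end{equation}

\medskip
\noindent\underline{Step 2: a Pohozaev identity.}
The profile need not belong to $H^1$, so we use finite dilations instead of the multiplier $x\partial_xu$. Let $\cQ$ be the symmetric, real quadrilinear form such that
$$
\cQ(u,u,u,u)=\frac1{4\pi}\iint\frac{|u(x)-u(y)|^4}{(x-y)^2}\dd x\dd y .
$$
It is well defined on $L^2\cap C^{\frac34}$ and is invariant under dilations. By \eqref{physical}, $\cQ(u,u,u,v)=\operatorname{Re}\int\cC[u]\overline v\dd x$.

Let $\lambda=1+\epsilon$ and $u^\lambda(x)=u(\lambda x)$, so that $\lambda m(\Lambda/\lambda)u^\lambda=\cC[u^\lambda]$. Write $u=v-w$ and $u^\lambda=v+w$. Dilation invariance means that $\cQ(v,v,v,w)+\cQ(v,w,w,w)=0$. Hence
\begin{equation}
\label{dilation}
\begin{split}
\operatorname{Re}\int\big[m(\Lambda)-\lambda m(\Lambda/\lambda)\big]u\;\overline{u^\lambda}\dd x
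&=\cQ(u,u,u,u^\lambda)-\cQ(u^\lambda,u^\lambda,u^\lambda,u)\\
&=8\,\cQ(v,w,w,w).
\end{split}
\end{equation}
The functions $v$ and $w$ are bounded in $C^{\frac34}$, so that
$$
|\cQ(v,w,w,w)|\lesssim\|w\|_{L^2}^2\int_0^\infty r^{\frac34}\min\big(r^{\frac34},\|w\|_{L^\infty}\big)\frac{\dd r}{r^2}\lesssim\|w\|_{L^2}^2\|w\|_{L^\infty}^{\frac23}.
$$
We use $|w(x)|\lesssim|\epsilon x|^{\frac34}$ for $|x|\le X$, and \eqref{pointwise} for $|x|>X$. The choice $X=\epsilon^{-\frac3{11}}$ gives $\|w\|_{L^2}^2\lesssim\epsilon^{\frac9{11}}$, and the choice $X=\epsilon^{-\frac5{13}}$ gives $\|w\|_{L^\infty}\lesssim\epsilon^{\frac6{13}}$. Since $\frac9{11}+\frac4{13}>1$, the right-hand side of \eqref{dilation} is $o(\epsilon)$.

Dividing by $\epsilon$ and letting $\epsilon\to0^+$, we find
$$
0=\int(m-km')\phi^2\dd k=\int\Big[V-\frac98+2\Big(k^{-\frac12}-\frac34\Big)^2\Big]\phi^2\dd k .
$$
Thus $V<\frac98$ in the normalization \eqref{eqnormalized}, which is the upper bound. The lower bound is contained in Lemma \ref{lemmapositive}.
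\end{proof}

\section{Existence of breathers}
\label{sectionexistence}

\subsection{A rigidity property}
Compactness will only give a solution of \eqref{eqnormalized} among measures. Such a solution need not be localized in $x$: suitable Dirac masses, which are plane waves, solve the equation. The following lemma is used to rule this out.

\begin{lemma}
\label{lemmarigid}
Let $\delta>0$, and let $0\le\nu\le\mu$ be finite measures on $\R_+$ with $D(\mu)<\infty$. If
$$
m\mu=\cT(\mu)\qquad\text{and}\qquad m\nu\le\cT(\nu),
$$
then $\nu=0$ or $\nu=\mu$.
\end{lemma}

\begin{proof}
Let $\sigma=\mu-\nu$. Expanding $\cT(\nu+\sigma)$, we get
\begin{equation}
\label{supersolution}
m\sigma\ge2\cT(\nu,\nu,\sigma)+\cT(\sigma,\sigma,\nu).
\end{equation}
For two nonnegative measures, set
$$
P(\mu_1,\mu_2)=\iint\mathbf 1_{0\le p-q\le\delta}\dd\mu_1(p)\dd\mu_2(q).
$$
Since $m'\le1$ and $m\ge\delta$, we have $m(p)\le2m(q)$ whenever $0\le p-q\le\delta$. Therefore
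\begin{equation}
\label{pairing}
P(m\sigma,\nu)\le2P(\sigma,m\nu)\le2P(\sigma,\cT(\nu))<\infty .
\end{equation}

After renaming the variables, $P(\sigma,\cT(\nu))$ and $P(\cT(\nu,\nu,\sigma),\nu)$ are the integrals of $T(k_2,k_1,q)$ and $T(k_1,k_2,k_3)$, respectively, against the same measure
$$
\mathbf 1_{0\le k_2+k_3-k_1-q\le\delta}\dd\nu(k_1)\dd\nu(k_2)\dd\sigma(k_3)\dd\nu(q).
$$
Where the indicator is nonzero, we have $q\le k_2+k_3-k_1$ and $k_1+q-k_2\le k_3$. Hence $T(k_2,k_1,q)\le T(k_1,k_2,k_3)$, and so $P(\sigma,\cT(\nu))\le P(\cT(\nu,\nu,\sigma),\nu)$. Comparing \eqref{supersolution} with \eqref{pairing}, we conclude that
$$
0=P(\cT(\sigma,\sigma,\nu),\nu)=\int T\,\mathbf 1_{0\le t\le\delta}\dd\sigma(k_1)\dd\sigma(k_2)\dd\nu(k_3)\dd\nu(q),
$$
where $t=(k_2-k_1)+(k_3-q)$.

Suppose that $\sigma$ and $\nu$ are both nonzero. Restrict $k_1,k_2$ to a small neighbourhood of a point in the support of $\sigma$, and $k_3,q$ to a small neighbourhood of a point in the support of $\nu$. On this set, which has positive measure, $T>0$ and $|t|\le\delta$. Exchanging $k_1$ with $k_2$ and $k_3$ with $q$ changes the sign of $t$, so at least half of the measure lies in $\{t\ge0\}$. The last integral is therefore positive, a contradiction.
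\end{proof}

\subsection{Breathers of prescribed height}

\begin{theorem}
\label{thmexistence}
For every $\rho\in(0,1]$, there exists a positive breather of height $\rho$.
\end{theorem}

\begin{proof}
\underline{Step 1: an approximate problem.}
Let $\gamma$ be a smooth, even probability density supported in $[-1,1]$. For $N\ge2$, let $\gamma_N=N\gamma(N\cdot)$. Given $\phi\ge0$ in $L^1(0,N)$, define
$$
F=\alpha\,\mathbf 1_{(0,N)}\,\gamma_N*\cT(\phi)+\frac1N\mathbf 1_{(1,2)},
\qquad
\alpha=\frac{N}{\max(N,\|\cT(\phi)\|)} .
$$
The map $\phi\mapsto F$ is continuous into $L^\infty(0,N)$. Its range is relatively compact, by the Arzel\`a--Ascoli theorem.

For any bounded $F\ge\frac1N\mathbf 1_{(1,2)}$ on $(0,N)$, the function $\delta\mapsto D(F/m_\delta)$ is continuous and decreasing. It tends to $0$ as $\delta\to\infty$. It tends to $\infty$ as $\delta\to0$, because $D\ge\Psi(1)^2$ and $\int_1^2m_0^{-1}\dd k=\infty$. So there is a unique $\delta(F)>0$ such that $2D(F/m_\delta)=\rho(1+\delta)$, and it depends continuously on $F$.

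Schauder's theorem now applies to the map $\phi\mapsto F/m_{\delta(F)}$ on the cone of nonnegative functions in $L^1(0,N)$. It provides $\phi_N\ge0$, $\delta_N>0$ and $\alpha_N\in(0,1]$ such that
\begin{equation}
\label{approximate}
m_{\delta_N}\phi_N=\alpha_N\mathbf 1_{(0,N)}\,\gamma_N*\cT(\phi_N)+\frac1N\mathbf 1_{(1,2)},
\qquad
2D(\phi_N)=\rho(1+\delta_N).
\end{equation}

\medskip
\noindent\underline{Step 2: compactness.}
Integrating \eqref{approximate} and using \eqref{massT}, we get
\begin{equation}
\label{massN}
\int m_{\delta_N}\phi_N\dd k\le\frac{1+\delta_N}2\|\phi_N\|+\frac1N .
\end{equation}
In particular $(\delta_N-1)\|\phi_N\|\le2/N$. On the other hand, $N\|\phi_N\|^2\ge D(\phi_N)\ge\rho/2$. Hence $\delta_N\le2$ and $D(\phi_N)\le\frac32$ for large $N$.

The mass of $\phi_N$ in $(\frac19,\infty)$ is at most $3D(\phi_N)^{\frac12}$. Since $m_{\delta_N}\ge4$ on $(0,\frac19)$, \eqref{massN} bounds the remaining mass by $\frac38\|\phi_N\|+\frac14$. Thus $\|\phi_N\|\lesssim1$. It follows that $\alpha_N=1$ for large $N$, and that $\int k^{-1}\phi_N\dd k\lesssim1$.

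By \eqref{testq} and the evenness of $\gamma$, we have $\gamma_N*q_R\le q_R+N^{-2}$. So for large $N$, Lemma \ref{lemmatail} applies to $\phi_N$ with $\epsilon=1$. This gives
$$
\Psi_{\phi_N}(k)\le A\langle k\rangle^{-\frac34},
$$
with $A$ independent of $N$.

The measures $\phi_N$ are therefore tight on $\R_+$. Along a subsequence, $\delta_N\to\delta\in[0,2]$, and $\phi_N\to\mu$ narrowly, that is, against bounded continuous functions. For $h\in C_c(\R_+)$, the function $T\,h(k)$ is bounded and continuous on $\R_+^3$, so we can pass to the limit in the first equation of \eqref{approximate}. The second one passes to the limit by dominated convergence. We obtain
\begin{equation}
\label{limit}
m_\delta\,\mu=\cT(\mu),
\qquad
2D(\mu)=\rho(1+\delta),
\qquad
\Psi_\mu(k)\le A\langle k\rangle^{-\frac34}.
\end{equation}
In particular $\mu\ne0$. It remains to prove that $\delta>0$ and that $\mu$ is absolutely continuous.

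\medskip
\noindent\underline{Step 3: $\delta$ is positive.}
Choose a compact interval $S\subset\R_+$ and $c_0>0$ such that $\int_S\phi_N\dd k\ge c_0$ for large $N$. Let $0<\eta\le1$ and
$$
E=\big\{(k_1,k_3)\in S^2:\ |k_1-k_3|\le\eta/8\big\}.
$$
Cutting $S$ into $O(\eta^{-1})$ intervals of length at most $\eta/8$ and applying the Cauchy--Schwarz inequality, we find $\iint_E\phi_N(k_1)\phi_N(k_3)\dd k_1\dd k_3\gtrsim\eta$.

We test \eqref{approximate} with $h=s_{[1,1+\eta]}$, for large $N\ge8/\eta$. If $(k_1,k_3)\in E$ and $k_2\in[1,1+\eta]$, then $T\ge\min(\frac12,\min S)$. Keeping only this region,
$$
\int h\,m_{\delta_N}\phi_N\dd k\gtrsim\int_1^{1+\eta}\phi_N(k_2)\iint_E\int h(k_2+t)\,\gamma_N(s)\phi_N(k_1)\phi_N(k_3)\dd s\dd k_1\dd k_3\dd k_2,
$$
where $t=k_3-k_1+s$. In the inner integrals, $|t|\le\eta/4$ and $t$ is symmetrically distributed. By \eqref{tests}, $h(k_2+t)+h(k_2-t)\ge h(k_2)$. Since $m_{\delta_N}\le\delta_N+\eta^2$ on $[1,1+\eta]$, we arrive at
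$$
(\delta_N+\eta^2)\int h\phi_N\dd k\ge c_1\eta\int h\phi_N\dd k,
$$
with $c_1>0$ independent of $N$ and $\eta$. The source term in \eqref{approximate} ensures that $\int h\phi_N\dd k>0$. Hence $\delta\ge c_1\eta-\eta^2$, which is positive for small $\eta$.

\medskip
\noindent\underline{Step 4: the limit seen from the edge of the profile.}
Let $\theta$ be given by Lemma \ref{lemmadecay} for the above $\delta$ and $A$. Decreasing it if necessary, we assume that $\theta<\|\mu\|$. The function $u_{\phi_N}$ vanishes at infinity, and $u_{\phi_N}(0)\to\|\mu\|$. So for large $N$, there is a largest $x_N$ such that $|u_{\phi_N}(x_N)|=\theta$.

Let $\nu_N=e^{ikx_N}\phi_N$. Along a further subsequence, $\nu_N\to\nu$ narrowly, and $\int e^{isx_N}\gamma_N(s)\dd s\to\beta$ with $|\beta|\le1$. Then $|\nu|\le\mu$, and $u_\nu$ is the pointwise limit of $u_{\phi_N}(\cdot+x_N)$. Consequently
$$
|u_\nu(0)|=\theta,
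\qquad
|u_\nu|\le\theta\quad\text{on }[0,\infty).
$$
We multiply \eqref{approximate} by $e^{ikx_N}$, and use the identity
$$
e^{ikx_N}\big(\gamma_N*\cT(\phi_N)\big)=\big(e^{ikx_N}\gamma_N\big)*\cT(\nu_N).
$$
Passing to the limit as in Step 2 gives $m_\delta\,\nu=\beta\,\cT(\nu)$. Lemma \ref{lemmadecay}, with $B$ the set of negative integers, shows that $\|u_\nu\|_{L^2(I_j)}\lesssim\langle j\rangle^{-1}$ for $j\ge0$. Thus $u_\nu\in L^2(0,\infty)$.

\medskip
\noindent\underline{Step 5: absolute continuity.}
We use the theorem of F. and M. Riesz \cite{Koosis}: a finite complex measure on $\R$ whose Fourier transform vanishes on a half-line is absolutely continuous.

By Plancherel's theorem, there is $f\in L^2(\R)$ with $\int e^{ikx}f\dd k=\mathbf 1_{x>0}\,u_\nu$. Let $\chi$ be a strictly positive Schwartz function with a compactly supported Fourier transform. Then $\chi\,(\nu-f\dd k)$ is a finite measure on $\R$ whose Fourier transform vanishes on a half-line. It is thus absolutely continuous, and so is $\nu$.

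Finally, $0\ne|\nu|\le\mu$ and $m_\delta|\nu|\le|\cT(\nu)|\le\cT(|\nu|)$. Lemma \ref{lemmarigid} gives $\mu=|\nu|$. Hence $\mu$ has a density $\phi\in L^1(\R_+)$. By \eqref{limit}, $\phi$ is a positive breather of height $\rho$.
\end{proof}

\appendix

\section{Computations}
\label{appendix}

The first lemma is the counterpart on the line of a computation made on the torus in \cite{CDG}. The expression of the minimum through absolute values appears in \cite{BH,DKZ}.

\begin{lemma}
\label{lemmaphysical}
If $\nu$ is a finite complex measure on $\R_+$ with $\int k^{\frac12}\dd|\nu|<\infty$, then \eqref{physical} and \eqref{localD} hold.
\end{lemma}

\begin{proof}
Let $k=k_2+k_3-k_1$. Considering the possible orderings of $k_1,k_2,k_3$, one checks that
\begin{equation}
\label{minidentity}
k_1+|k|-|k_2-k_1|-|k_3-k_1|=2T .
\end{equation}
For $k>0$, the left-hand side equals $(k_2-|k_2-k_1|)+(k_3-|k_3-k_1|)$. This is twice the symmetrized symbol of $|u|^2\Lambda u-u\Lambda|u|^2$, which gives the first equality in \eqref{physical}.

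Next, recall that $\int_\R(1-\cos\xi z)z^{-2}\dd z=\pi|\xi|$. We expand the products below and discard their imaginary parts, which are odd in $z$. This yields
\begin{align*}
\int_\R\frac{(1-e^{-i\ell z})(1-e^{ipz})}{z^2}\dd z&=\pi\big(\ell+p-|p-\ell|\big)=2\pi\min(p,\ell),\\
\int_\R\frac{(1-e^{-ik_1z})(1-e^{ik_2z})(1-e^{ik_3z})}{z^2}\dd z&=\pi\big(k_1+|k|-|k_2-k_1|-|k_3-k_1|\big).
\end{align*}
By \eqref{minidentity}, the last expression is $2\pi T$. The lemma follows on inserting
$$
u(x)-u(x+z)=\int e^{ipx}(1-e^{ipz})\dd\nu(p).
$$
Fubini's theorem applies, since $\int_\R|1-e^{ipz}||1-e^{i\ell z}|z^{-2}\dd z\le2\pi\sqrt{p\ell}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{lemmasym}
If $\phi\in L^1(\R_+)$ is nonnegative with $D(\phi)<\infty$, and $h$ is a bounded Borel function, then \eqref{keyidentity} holds.
\end{lemma}

\begin{proof}
All the integrals converge absolutely, because $D(\phi)<\infty$. Fix $a<b<c$ and let $d=b-a$. There are six ways to assign these values to $(k_1,k_2,k_3)$, two for each choice of $k_1$. The values of $k$ and $T$ are as follows.

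\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$k_1$ & $k$ & $T$\\
\hline
$a$ & $c+d$ & $a$\\
\hline
$b$ & $c-d$ & $a$\\
\hline
$c$ & $a+b-c$ & $(a+b-c)_+$\\
\hline
\end{tabular}
\end{center}
\medskip

Write $\dd\Pi=\phi(a)\phi(b)\phi(c)\mathbf 1_{a<b<c}\dd a\dd b\dd c$. The table gives
$$
\int h\,\cT(\phi)\dd k=2\int\big[a\,h(c+d)+a\,h(c-d)+(a+b-c)_+h(a+b-c)\big]\dd\Pi .
$$
Summing $\min(k_1,k_2)h(k_3)$ over the same six assignments gives
$$
D\int h\phi\dd k=2\int\big[a\,h(c)+a\,h(b)+b\,h(a)\big]\dd\Pi .
$$
Subtracting twice the second identity from the first, we obtain \eqref{keyidentity}.
\end{proof}

\end{document}
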